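\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\en}{end}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Castelnuovo--Mumford regularity of modules\\ over arbitrary standard graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the regularity of a graded module over any standard graded algebra with artinian local base ring in terms of the degrees in a presentation. This removes the Cohen--Macaulay hypothesis from a theorem of Chardin, Fall and Nagel and lowers its exponents from powers of two to Fibonacci numbers. The multiplicity of the ring is replaced by the colength of a linear system of parameters. Some such change is necessary in general, but multiplicity suffices for reduced equidimensional rings. In positive characteristic, our exponents for the colength and for the degree of the relations are attained in every dimension and codimension.
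\end{abstract}

\section{Introduction}

The regularity of a graded module controls the degrees in its free resolution and, by the work of Bayer and Stillman \cite{BS}, the degrees in its generic reverse lexicographic Gr\"obner bases. One would therefore like to read a bound for it off a presentation. For an ideal $I\subset k[X_1,\dots,X_N]$ generated in degrees at most $B$, the inequality
\[
\reg(I)\le (2B)^{2^{N-2}}
\]
is due to Galligo \cite{Ga} and Giusti \cite{Gi} in characteristic zero and to Caviglia and Sbarra \cite{CS} in general. Mayr and Meyer \cite{MM} showed that doubly exponential growth does occur.

Chardin, Fall and Nagel treated modules. Let $R$ be a standard graded algebra over an artinian local ring. Let $M\neq0$ be a graded $R$-module generated by $n$ elements of degrees between $0$ and $B-1$ and related in degrees at most $B$. Write $\delta=\dim M$ and $c=\dim R-\delta$. For $\delta\le1$ they found a linear bound, valid over any $R$. For $\delta\ge2$, $c>0$ and $R$ \emph{Cohen--Macaulay}, they proved in \cite[Theorem 3.5]{CFN} that
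\begin{equation}\label{old}
\reg(M)\le\Big[\deg(R)\big(\reg(R)+(c+n)B-c\big)\tbinom{c+n-1}{c}B^c\Big]^{2^{\delta-2}},
\end{equation}
with a similar bound for $c=0$. They asked for an extension to arbitrary $R$ \cite[Remark 3.9]{CFN}. Caviglia and De Stefani \cite{CDS} refined the bracket for cyclic modules over a polynomial ring, keeping the exponent. The bound of Brodmann and G\"otsch \cite{BG} has exponent $2^{\dim R-1}$. Over arbitrary $R$, Brodmann \cite{Br} gave a bound of Bayer--Mumford type that depends on the Hilbert polynomial of the ring.

We answer the question of \cite{CFN} and determine the correct exponents. There are three steps. First we bound the regularity of a module in three variables by restricting its relations to a suitable plane curve. Next we feed this bound into the induction on hyperplane sections of \cite{CS} and \cite{CFN}. Finally we build extremal examples, one variable at a time, with the Frobenius map.

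Let $e$ be the length of $R/\mathfrak q$, where $\mathfrak q$ is generated by a linear system of parameters of $R$. Such an ideal exists after enlarging the residue field, which changes none of the other invariants. One has $e\ge\deg(R)$, with equality exactly when $R$ is Cohen--Macaulay. Let $F_0=0$, $F_1=1$, $F_{i+1}=F_i+F_{i-1}$ be the Fibonacci numbers.

\begin{thm}
Let $R$ be any standard graded algebra over an artinian local ring. Let $M$ be as above, with $\delta\ge2$, and set $b=\reg(R)+B$.

{\rm(i)} If $c>0$, then
\[
\reg(M)<\Big[4(c+3)\,c!\,e\tbinom{c+n-1}{c}b^c\Big]^{F_{\delta-1}}\Big[2\big(\reg(R)+(c+n)B\big)\Big]^{F_{\delta-2}}.
\]
If $R$ is Cohen--Macaulay, $c!\,b^c$ may be replaced by $c\,bB^{c-1}$.

{\rm(i)$'$} If $c=0$, then $\reg(M)<[16\,n\,e\,b]^{F_{\delta-1}}$.

{\rm(ii)} For no pair $(c,\delta)$ is $\reg(M)$ bounded in terms of $\deg(R)$, $\reg(R)$, $n$ and $B$. However, if $R$ is reduced and equidimensional, one may replace $e$ by $\deg(R)\binom{\reg(R)+c+\delta-1}{c+\delta-1}$ in {\rm(i)}, and by $\deg(R)$ in {\rm(i)$'$}.

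{\rm(iii)} Fix $c$, $\delta$ and a positive characteristic. For all large $e$ and $B$ there are examples with $n=1$ and $\reg(R)=0$ that attain the bounds {\rm(i)} and {\rm(i)$'$} up to a constant factor.
\end{thm}

Thus for $c>0$ the optimal order in $e$ and $B$ is $e^{F_{\delta-1}}B^{cF_{\delta-1}+F_{\delta-2}}$. In \eqref{old} the two exponents are $2^{\delta-2}$ and $(c+1)2^{\delta-2}$. Applying \eqref{old} over a Noether normalization of an arbitrary ring would give the exponent $(c+1)2^{\delta-2}$ for $e$ as well. The upper bounds hold in every characteristic, including mixed characteristic. We do not prove their optimality in characteristic zero, except in small dimension (Remark \ref{last}).

\section{A regularity bound in three variables}

Let $(A,\n)$ be an artinian local ring with residue field $k$, and let $\lambda$ denote length over $A$. For a finite graded module $L$ over a standard graded $A$-algebra with irrelevant ideal $\m$, we write $\chi_L$ for the Hilbert polynomial, $\en(L)$ for the supremum of the degrees in which $L$ is nonzero, and $a_i(L)=\en H^i_\m(L)$. We denote by $L\gen\beta$ the submodule generated by the elements of degree at most $\beta$. Over a polynomial ring with variables $\mathbf x$, the regularity can be computed from Koszul homology:
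\[
\reg(L)=\max_i\{a_i(L)+i\}=\max_i\{\en H_i(\mathbf x;L)-i\}.
\]

A linear form $x$ is \emph{filter-regular} on $M$ if $K=0:_Mx$ has finite length. In this case $a_0(M)=\en(K)$ and $\reg(M)=\max\{a_0(M),\reg(M/xM)\}$. If $H=H^0_\m(M)$, then $H/xH$ has length $\lambda(K)$ and embeds in $M/xM$. Hence, for all $\mu$,
\begin{equation}\label{basic}
\lambda(H^0_\m(M)_\mu)\le\lambda(K)\le\lambda(H^0_\m(M/xM)).
\end{equation}

The induction of \cite{CS} bounds $a_0(M)$ by $\lambda(K)$ plus the generating degree of $K$. The next result needs only the square root of $\lambda(K)$.

\begin{proposition}\label{three}
Let $M$ be a finite graded module over $T=A[x,y,z]$, generated in non-negative degrees. Set $M'=M/xM$ and $M''=M'/yM'$, and assume that
\[
K=0:_Mx,\qquad K'=0:_{M'}y,\qquad K''=0:_{M''}z
\]
have finite length. Let $s,s'\ge0$ be integers such that $H_0(x,y,z;M)$ and $H_1(x,y,z;M)$ vanish in degrees greater than $s$. Then
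\[
a_0(M)+3\le s+\sqrt{2\lambda(K)}+\lambda(K')+s'\lambda(K'')+\sum_{\nu>s'}(\nu-s')\,\lambda\big((K'/zK')_\nu\big).
\]
\end{proposition}

As in \cite{GLP}, the proof limits how negative the kernel of a surjection from a free module on a curve can be. We first introduce the numerical invariants involved.

Let $f\in T$ be a form of degree $m\ge1$ whose image in $k[x,y,z]$ is irreducible. It is a nonzerodivisor on $T$. Set $O=T/(\n,f)$. For a finite graded $T/(f)$-module $U$, define $\rk(U)$ and $\sigma(U)$ by
\[
\chi_U(\nu)=\rk(U)\,\chi_O(\nu)-m\,\sigma(U).
\]
Both are additive in exact sequences. The pair $(\rk,\sigma)$ equals $(1,\beta)$ for $O(-\beta)$. Modules of dimension at most one have $\rk=0$ and $\sigma\le0$. In particular, a nonzero submodule of $O(-\beta)$ has $\rk=1$ and $\sigma\ge\beta$.

\begin{lemma}\label{filt}
{\rm(i)} A finite graded module $V$ over a polynomial ring over $A$ has a filtration with $\lambda(V/\m V)$ cyclic factors killed by $\n$, which refines the filtration by the $V\gen\beta$.

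{\rm(ii)} If $U$ is a finite graded $T/(f)$-module generated in non-negative degrees, then
\[
\rk(U)\le\lambda(U/\m U)\qquad\text{and}\qquad\sigma(U)\le\sum_{\beta\ge0}\rk(U/U\gen\beta).
\]
\end{lemma}

\begin{proof}
For (i), take composition series of the components of $V/\m V$, in order of increasing degree, and lift their generators. For (ii), each factor lying between $U\gen{\beta-1}$ and $U\gen\beta$ is a quotient of $O(-\beta)$. It is either $O(-\beta)$ or of dimension at most one, so it satisfies $\rk\le1$ and $\sigma\le\beta\rk$. Now add up.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
We may assume $H=H^0_\m(M)\ne0$. Set $a=a_0(M)$ and $\epsilon=\lfloor\sqrt{2\lambda(K)}\rfloor$.

\emph{Step 1: choice of a curve.} The graded $k$-dual of $H/\n H$ contains an element $w\neq0$ of degree $-a$. By \eqref{basic} its components have dimension at most $\lambda(K)<\binom{\epsilon+2}2$. So a nonzero form of degree $\epsilon$ in $k[x,y,z]$ kills $w$. Applying the irreducible factors of this form one at a time, we find a nonzero multiple of $w$ killed by one of them. Let $m$ be the degree of this factor. Lift it to a form $f\in T$, taking $f=x$ if it is proportional to $x$. Then
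\[
(H/fH)_\mu\ne0\quad\text{for some }\mu\ge a-\epsilon+m.
\]

\emph{Step 2: a negative quotient of the syzygies.} Write $M=G/N$, where $G$ is free with a basis in degrees $0,\dots,s$. The hypothesis on $H_1$ shows that $N$ is generated in degrees $0,\dots,s$. Choose a free module $E$ with a basis in these degrees that maps onto $N$, and let $Z$ be the kernel of $E/fE\to N/fN$.

We have $H=H^1_\m(N)$, the form $f$ is regular on $N$, and $H^1_\m(E/fE)=0$. Therefore
\[
H/fH\hookrightarrow H^1_\m(N/fN)\hookrightarrow H^2_\m(Z).
\]
The functor $H^2_\m$ is right exact on $T/(f)$-modules, so $H^2_\m(Z/\n Z)_\mu\ne0$ by Nakayama's lemma. Local duality over $O$, whose canonical module is $O(m-3)$, gives a nonzero map $Z\to O(m-3-\mu)$ of degree zero. Let $Q$ be its image. Then
\[
\rk(Q)=1,\qquad\sigma(Q)\ge\mu+3-m\ge a+3-\epsilon.
\]
Dividing $E/fE$ by the kernel of $Z\to Q$, we obtain an exact sequence
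\[
0\longrightarrow Q\longrightarrow L\longrightarrow N/fN\longrightarrow0
\]
with $L$ generated in degrees $0,\dots,s$. Put $U_\beta=N/(N\gen\beta+fN)$ and $u_\beta=\rk(U_\beta)$. We have $\rk(L/L\gen\beta)\le1+u_\beta$, and $L/L\gen\beta=0$ for $\beta\ge s$. By Lemma \ref{filt},
\begin{equation}\label{sig}
a+3-\epsilon\le\sigma(L)-\sigma(N/fN)\le s+\sum_{\beta\ge0}u_\beta-\sigma(N/fN).
\end{equation}

\emph{Step 3: comparison with the line $x=0$.} Write $\chi_N(\nu)=\rho\binom{\nu+2}2-\kappa\nu+\text{const}$. Then $\rk(N/fN)=\rho$ and $\sigma(N/fN)=\kappa$. Let $N'$ be the image of $N$ in $G/xG$, and set $N''=N'/yN'$. The kernel of $N/xN\to N'$ is $K(-1)$, so $\chi_{N'}(\nu)=\rho(\nu+1)-\kappa$. As $y$ is regular on $N'$, this gives $\kappa=\sum_{\beta\ge0}(\rho-\lambda(N''_\beta))$. Thus \eqref{sig} becomes
\begin{equation}\label{sum}
a+3\le s+\epsilon+\sum_{\beta\ge0}v_\beta,\qquad\text{where } v_\beta=u_\beta-\rho+\lambda(N''_\beta).
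\end{equation}
We claim that
\begin{align}
v_\beta&\le\lambda(K'_{\beta-1})+\lambda(K''_{<\beta}),\label{low}\\
v_\beta&\le\lambda(K'_{\beta-1})+\lambda\big((K'/zK')_{\ge\beta}\big).\label{high}
\end{align}
The proposition follows by using \eqref{low} for $\beta\le s'$ and \eqref{high} for $\beta>s'$ in \eqref{sum}. Both claims rely on the exact sequence
\begin{equation}\label{four}
0\longrightarrow K'(-1)\longrightarrow N''\longrightarrow G/(x,y)G\longrightarrow M''\longrightarrow0.
\end{equation}

To prove \eqref{low}, note that $\rho-u_\beta$ is the rank of the image of $N\gen\beta$ in $N/fN$. This is at least the rank of its image in $G\gen\beta/fG\gen\beta$. The latter module has rank $\lambda((G/(x,y)G)_\beta)$. By Lemma \ref{filt}, its quotient by the image of $N\gen\beta$ has rank at most
\[
\lambda\big((M/\m M)_{\le\beta}\big)=\lambda(M''_\beta)+\lambda(K''_{<\beta}).
\]
Hence, by \eqref{four}, $\rho-u_\beta\ge\lambda(N''_\beta)-\lambda(K'_{\beta-1})-\lambda(K''_{<\beta})$, which is \eqref{low}.

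To prove \eqref{high}, set $V=N'/N'\gen\beta$ and $g=\lambda((N''/zN'')_{>\beta})$. By Lemma \ref{filt}, $V$ has a filtration by $g$ cyclic $k[y,z]$-modules. The surjection $U_\beta/xU_\beta\to V/fV$ has a kernel of finite length. If $f=x$, it follows at once that $u_\beta\le g$. Otherwise, for $\nu\gg0$,
\[
m\,u_\beta=\chi_{U_\beta}(\nu)-\chi_{U_\beta}(\nu-1)\le\lambda\big((V/fV)_\nu\big)\le mg,
\]
and again $u_\beta\le g$. The Hilbert function of the $A[z]$-module $N''$ is eventually $\rho$, so
\[
\rho-\lambda(N''_\beta)=g-\lambda\big((0:_{N''}z)_{\ge\beta}\big).
\]
By \eqref{four}, $0:_{N''}z=(0:_{K'}z)(-1)$. Consequently
\[
v_\beta\le\lambda\big((0:_{K'}z)_{\ge\beta-1}\big)=\lambda(K'_{\beta-1})+\lambda\big((K'/zK')_{\ge\beta}\big).\qedhere
\]
\end{proof}

\section{Regularity bounds over arbitrary standard graded algebras}

Replacing $A$ by $A[u]_{\n A[u]}$, we assume that $k$ is infinite. A property holds for a \emph{general} linear form if it holds whenever the reduction modulo $\n$ lies in a suitable nonempty open set. The sum in Proposition \ref{three} is controlled by the following consequence of Green's hyperplane restriction theorem \cite{Gr}; compare Greco \cite[Corollary 3.19]{Gre}. We include a proof over $A$.

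\begin{lemma}\label{green}
Let $K$ be a graded module of finite length over $A[x_1,\dots,x_N]$, $N\ge1$, generated in degrees at most $s$. For a general linear form $l$,
\[
\sum_{\nu>s}(\nu-s)\,\lambda\big((K/lK)_\nu\big)\le(N-1)\lambda(K).
\]
\end{lemma}

\begin{proof}
Truncating, shifting and filtering by the powers of $\n$, we may assume that $A=k$, $s=0$ and $K$ is generated in degree $0$. Let $\alpha=\dim K_\nu$, and let $\beta$ be the least value of $\dim(K/lK)_\nu$, attained for general $l$. It suffices to show $(\nu+N-1)\beta\le(N-1)\alpha$.

This is clear if $\nu=0$ or $N=1$. Otherwise choose a general $l'$, and then a general $l$. We have
\[
\beta\le\dim(K/(l,l')K)_\nu+\dim(l'K/ll'K)_\nu.
\]
The module $K/l'K$ lives in $N-1$ variables, and $l'K$ is generated in degree $1$. By induction on $N+\nu$,
\[
(\nu+N-2)\beta\le(N-2)\beta+(N-1)(\alpha-\beta),
\]
which is the desired inequality.
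\end{proof}

Let $P=A[x_1,\dots,x_d]$. Let $M=G/N$, where $G$ is a finite free $P$-module with a basis in degrees $0,\dots,b-1$ and $N$ is generated in degrees at most $b$. Choose general linear forms $l_d,l_{d-1},\dots,l_1$, in this order. Set
\[
M^{(j)}=M/(l_{j+1},\dots,l_d)M,\qquad K^{(j)}=0:_{M^{(j)}}l_j,
\]
\[
r_j=\max\{b,\reg(M^{(j)})+1\},\qquad\lambda_j=\lambda(K^{(j)}),\qquad w_j=r_j\lambda_j.
\]
Each $l_j$ is filter-regular on $M^{(j)}$. We also arrange that $l_{j-1}$ satisfies Lemma \ref{green} for $K^{(j)}$, which is a module in $j-1$ variables. Parts (i) and (ii) below are essentially in \cite{CS} and \cite[Lemma 3.1]{CFN}. Part (iii) is the source of the improvement.

\begin{lemma}\label{rec}
{\rm(i)} For $j\ge2$, the module $K^{(j)}$ is generated in degrees at most $r_{j-1}$. Moreover $\lambda_j\le w_{j-1}$, and hence $w_j\le r_jw_{j-1}$.

{\rm(ii)} $r_1=b$, $w_1\le b\,\lambda(M/\m M)$ and $r_2\le b+w_1$.

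{\rm(iii)} For $j\ge3$, $r_j\le2r_{j-1}+2(j-1)w_{j-2}$.
\end{lemma}

\begin{proof}
For a module $L$, a linear form $x$ and a sequence $\mathbf y$ of linear forms, there is an exact sequence
\begin{equation}\label{kos}
H_2(\mathbf y;L/xL)\to H_0(\mathbf y;0:_Lx)(-1)\to H_1(x,\mathbf y;L)\to H_1(\mathbf y;L/xL).
\end{equation}
With $L=M^{(j)}$, $x=l_j$ and $\mathbf y=l_1,\dots,l_{j-1}$, it shows that $K^{(j)}$ is generated in degrees at most $\max\{\reg(M^{(j-1)})+1,b-1\}$. By \eqref{basic},
\[
\lambda_j\le\lambda(H^0_\m(M^{(j-1)}))\le r_{j-1}\lambda_{j-1}.
\]
This proves (i).

In one variable, regularity is determined by $H_0$ and $H_1$, so $r_1=b$. By \eqref{basic}, $\lambda_1\le\lambda(M/\m M)$. Finally, $K^{(2)}$ is nonzero in each degree from $b$ to $\en(K^{(2)})$, so $a_0(M^{(2)})\le b+\lambda_2-1$. This proves (ii).

For (iii), let $(x,y,z)=(l_j,l_{j-1},l_{j-2})$ and $K=K^{(j)}$. Put $\gamma=\max\{0,\en(K/yK)-r_{j-1}\}$. By (i), $K/yK$ is nonzero in the degrees $r_{j-1}+1,\dots,r_{j-1}+\gamma$. Lemma \ref{green} therefore gives $\gamma^2\le2(j-2)\lambda_j$. Two applications of \eqref{kos} show that $H_1(x,y,z;M^{(j)})$ vanishes in degrees greater than
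\[
s=r_{j-1}+\gamma+1.
\]

Let $\widetilde M$ be the $A[x,y,z]$-submodule of $M^{(j)}$ generated by the elements of degree at most $s$, and let $V=M^{(j)}/\widetilde M$. In the exact sequence
\[
H_1(x,y,z;M^{(j)})\to H_1(x,y,z;V)\to H_0(x,y,z;\widetilde M),
\]
the outer terms live in degrees at most $s$ and the middle one in degrees greater than $s$. So $H_1(x,y,z;V)=0$. As $V$ is bounded below, $x,y,z$ is a regular sequence on $V$. Thus the finite module $\widetilde M$ has the same $H_1$ as $M^{(j)}$, and its modules $K,K',K''$ are $K^{(j)},K^{(j-1)},K^{(j-2)}$. In particular $a_0(\widetilde M)=a_0(M^{(j)})$.

Apply Proposition \ref{three} to $\widetilde M$ with $s'=r_{j-2}$, and Lemma \ref{green} to $K^{(j-1)}$. We get
\[
r_j\le r_{j-1}+\gamma+\sqrt{2\lambda_j}+(j-2)\lambda_{j-1}+w_{j-2}.
\]
Since $\lambda_j\le r_{j-1}\lambda_{j-1}$,
\[
\gamma+\sqrt{2\lambda_j}\le2\sqrt{(j-1)\lambda_j}\le r_{j-1}+(j-1)\lambda_{j-1}.
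\]
Now (iii) follows from $\lambda_{j-1}\le w_{j-2}$.
\end{proof}

\begin{lemma}\label{fib}
Let $i\ge1$ and $d=i+\delta$ with $\delta\ge2$. Suppose that $w_i\le\Lambda$ and $r_{i+1}\le\tau$, where $2\le\tau\le2\Lambda$. Then
\[
2r_d\le[4(i+3)\Lambda]^{F_{\delta-1}}[2\tau]^{F_{\delta-2}}.
\]
\end{lemma}

\begin{proof}
Set $\rho_{i+1}=\tau$, $\rho_{i+2}=2(i+3)\Lambda$ and $\rho_{j+1}=2\rho_j\rho_{j-1}$. The right-hand side equals $2\rho_d$. We show that $r_j\le\rho_j$ and $2jw_{j-2}\le\rho_j$ for $j\ge i+2$. For $j=i+2$ this follows from Lemma \ref{rec}(iii). In the inductive step,
\[
2jw_{j-1}\le r_{j-1}\cdot2jw_{j-2}\le\rho_{j-1}\rho_j.
\]
Hence $2(j+1)w_{j-1}\le\rho_{j+1}$, and $r_{j+1}\le2\rho_j+\rho_{j-1}\rho_j\le\rho_{j+1}$.
\end{proof}

To start the recursion we quote two results. Let $R$ be a standard graded $A$-algebra of dimension $j$. Let $M$ be an $R$-module with $n$ generators in degrees $0,\dots,B-1$ and relations in degrees at most $B$. If $j\ge2$ and $\dim M\le1$, then by \cite[Theorem 2.1]{CFN}
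\begin{equation}\label{cfn1}
\reg(M)\le\reg(R)+(j+n-1)B-j.
\end{equation}
If $j\ge1$, $R$ is Cohen--Macaulay and $\dim M=0$, then by \cite[Corollary 3.4]{CFN}
\begin{equation}\label{cfn2}
\lambda(M)\le\deg(R)\tbinom{j+n-1}{j}B^j.
\end{equation}

\begin{theorem}\label{main}
Let $R$ be a standard graded $A$-algebra of dimension $d\ge2$, and let $e$ be the colength of a linear system of parameters of $R$. Let $M\ne0$ be generated by $n$ elements of degrees between $0$ and $B-1$ and related in degrees at most $B$. Set $\delta=\dim M$, $c=d-\delta$ and $b=\reg(R)+B$.

{\rm(i)} If $c>0$ and $\delta\ge2$, then
\[
\reg(M)<\tfrac12\,[4(c+3)\Lambda]^{F_{\delta-1}}\big[2(\reg(R)+(c+n)B)\big]^{F_{\delta-2}},
\]
where $\Lambda=c!\,e\binom{c+n-1}{c}b^c$. If $R$ is Cohen--Macaulay, one may take $\Lambda=c\,e\binom{c+n-1}{c}bB^{c-1}$.

{\rm(i)$'$} For any $c$, one has $\reg(M)<\frac12[16\,n\,e\,b]^{F_{d-1}}$.
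\end{theorem}

\begin{proof}
The system of parameters makes $R$ a finite module over $P=A[x_1,\dots,x_d]$. It is generated in degrees at most $\reg(R)$ and related in degrees at most $\reg(R)+1$. So $M$ has a $P$-presentation of the kind considered above, and $\lambda(M/(x_1,\dots,x_d)M)\le ne$. We choose the $l_j$ to be filter-regular on the successive quotients of $R$ as well.

Lemma \ref{rec}(ii) gives $w_1\le neb$ and $r_2\le2neb$. This proves (i)$'$ for $d=2$. For $d\ge3$, apply Lemma \ref{fib} with $i=1$, $\Lambda=neb$ and $\tau=2\Lambda$.

For (i), the ring $R/(l_{j+1},\dots,l_d)$ has dimension $j$ and regularity at most $\reg(R)$. Moreover $\dim M^{(j)}=\max\{0,j-c\}$. By \eqref{cfn1},
\[
r_j\le\reg(R)+(j+n-1)B\le(j+n-1)b\qquad(2\le j\le c+1).
\]
Therefore
\[
w_c\le w_1r_2\cdots r_c\le e\,b^c\,n(n+1)\cdots(n+c-1)=c!\,e\tbinom{c+n-1}{c}b^c.
\]
If $R$ is Cohen--Macaulay and $c\ge2$, then \eqref{basic} and \eqref{cfn2} give instead
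\[
w_c\le r_c\,\lambda(M^{(c-1)})\le(c+n-1)\,b\,e\tbinom{c+n-2}{c-1}B^{c-1}=c\,e\tbinom{c+n-1}{c}bB^{c-1}.
\]
For $c=1$ the two values of $\Lambda$ agree. In all cases $\Lambda\ge(c+n-1)b$, so $\tau=\reg(R)+(c+n)B$ satisfies $2\le\tau\le2\Lambda$. Lemma \ref{fib} with $i=c$ finishes the proof.
\end{proof}

The next example shows that $e$ cannot be replaced by $\deg(R)$. In particular, \eqref{old} is false for arbitrary rings.

\begin{example}\label{ribbon}
Let $c\ge0$, $\delta\ge2$, $N\ge2$ and $d=c+\delta$. Let $P=k[x_1,\dots,x_d]$, with irrelevant ideal $\m$. Set $W=\m^N(N-1)$, and let $R=P\oplus W$ be the algebra with $W^2=0$. Since $W$ is generated in degree $1$ and has regularity $1$, the ring $R$ is standard graded, with
\[
\deg(R)=2,\qquad\reg(R)=1.
\]
It is unmixed, and $\operatorname{Proj}R$ is a locally Cohen--Macaulay double structure on $\mathbb P^{d-1}$.

Let $I$ be generated by $x_1,\dots,x_c\in P$ and by $x_{c+1}^N,\dots,x_d^N\in W$. All of these are linear forms of $R$. The module $M=R/I$ is the direct sum of $P/(x_1,\dots,x_c)$ and a quotient of $W$ of finite length. The monomial $(x_{c+1}\cdots x_d)^{N-1}$ is nonzero in that quotient. Thus $n=B=1$ and $\dim M=\delta$, while
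\[
\reg(M)\ge(\delta-1)(N-1).
\]
\end{example}

For coordinate rings of varieties, on the other hand, the invariants used in \cite{CFN} are enough.

\begin{theorem}\label{red}
In the setting of Theorem \ref{main}, assume that $R$ is reduced and equidimensional. Then the bounds hold with $\deg(R)\binom{\reg(R)+d-1}{d-1}$ in place of $e$. Moreover,
\[
\reg(M)<[16\,n\deg(R)\,b]^{F_{d-1}}.
\]
\end{theorem}

\begin{proof}
Here $A=k$. After a purely transcendental extension of $k$, let $l_1,\dots,l_d$ be linear forms of $R$ with independent indeterminate coefficients. Set $P=k[l_1,\dots,l_d]$ and $X_j=\operatorname{Proj}R/(l_{j+1},\dots,l_d)$. The generic hyperplane section of a reduced scheme is reduced, being the generic fibre of the incidence variety, which is a vector bundle over that scheme. Hence $X_j$ is reduced of pure dimension $j-1$ for $j\ge1$, and
\begin{equation}\label{neg}
H^0(X_j,\mathcal O(\mu))=0\qquad(j\ge2,\ \mu<0).
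\end{equation}
Starting from $h^0(X_1,\mathcal O(\mu))=\deg(R)$, induction gives $h^0(X_j,\mathcal O(\mu))\le\deg(R)\binom{\mu+j-1}{j-1}$ for $\mu\ge0$. With $r=\reg(R)$, it follows that
\[
\lambda(R/(l_1,\dots,l_d))\le\sum_{\mu\le r}\lambda((R/l_dR)_\mu)=\lambda(R_r)\le\deg(R)\tbinom{r+d-1}{d-1}.
\]
This proves the first assertion.

For the second, write $M=G/N$ with $G$ free over $R$ of rank $n$. Then $\reg(G)<b$, and we may assume $N\ne0$. As a $P$-module, $N$ is torsion-free of rank $\rho\le n\deg(R)$ and generated in degrees at most $b$. For such a module over a polynomial ring with $k$ infinite, the graded form of Bourbaki's theorem (see \cite{HKS}) provides an exact sequence
\[
0\longrightarrow P(-b)^{\rho-1}\longrightarrow N\longrightarrow J(a)\longrightarrow0,
\]
where $J$ is either $P$ or an ideal of height at least two. The ideal $J$ is generated in degrees at most $D=a+b\ge0$.

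The sequence $l_d,\dots,l_3$ is filter-regular on $G$ and $M$. So on the line that it defines, the sheaf of $N$ restricts to a subsheaf of the restriction of the sheaf of $G$. By \eqref{neg} this subsheaf is $\bigoplus_{i=1}^\rho\mathcal O(-m_i)$ with all $m_i\ge0$. Comparing Hilbert polynomials gives $\sum m_i=(\rho-1)b-a$. Hence $D\le\rho b$.

If $J=P$, then $\reg(M)<b$. Otherwise $D\ge1$, and Theorem \ref{main}(i)$'$ for the $P$-module $P/J$ yields
\[
\reg(M)\le b-1+\reg(P/J)<b+\tfrac12[16\rho b]^{F_{d-1}}\le[16\,n\deg(R)\,b]^{F_{d-1}}.\qedhere
\]
\end{proof}

\section{Optimality of the exponents}

In this section $k$ is a field of characteristic $p>0$. As in the construction of Mayr and Meyer \cite{MM}, we use auxiliary variables to simulate equations of high degree by equations of low degree.

Let $S=k[x_1,\dots,x_m,t]$. A \emph{system} is a finite set of $S$-linear equations $\Theta\xi=0$ in unknowns $\xi_1,\xi_2,\dots$. The coefficients need not be homogeneous. Each equation is a sum of \emph{terms} $\kappa\mu\xi_i$, with $\kappa\in k^*$ and $\mu$ a monomial. The \emph{size} of the system is the total number of terms, and its \emph{degree} is the largest degree of such a $\mu$. For $\xi\in S$, let $\bar\xi\in k[t]$ be its value at $x_1=\dots=x_m=0$. We say that the system \emph{computes $t^H$ with precision $(N_1,\dots,N_m)$} if

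(a) it has a solution in $S$ with $\bar\xi_1=1$ and $\bar\xi_2=t^H$;

(b) every solution modulo $(x_1^{N_1},\dots,x_m^{N_m})$ satisfies $\bar\xi_2=t^H\bar\xi_1$.

\noindent These conditions persist when the $N_i$ are increased. The next lemma divides the degree by $a$ at the cost of one variable.

\begin{lemma}\label{sim}
Given $\sigma\ge1$, $m\ge2$ and $p$, there is an integer $\sigma'$ with the following property. Let $a,\Phi,N_1,\dots,N_m$ be positive integers with $a\le N_1\le\Phi$ and $a\le N_2\le a\Phi$. Suppose that a system $\Theta$ over $S$, of size at most $\sigma$ and degree at most $\sigma a\Phi$, computes $t^H$ with precision $(\sigma N_1,\dots,\sigma N_m)$. Then some system over $S[x_0]$, of size at most $\sigma'$ and degree at most $\sigma'\Phi$, computes $t^H$ with precision $(\sigma'a,\sigma'N_1,\dots,\sigma'N_m)$.
\end{lemma}

\begin{proof}
Implied constants depend only on $\sigma$, $m$ and $p$. Let $\mu_1,\dots,\mu_h$ be the monomials occurring in $\Theta$, so $h\le\sigma$. Choose a power $q$ of $p$ with $2(h+1)a\le q<2p(h+1)a$. Write $\mu_i=Z_i^q\mu_i'$, where $Z_i$ and $\mu_i'$ are monomials and all exponents in $\mu'_i$ are less than $q$. Set
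\[
X=x_1^{\lceil\sigma N_1/a\rceil},\qquad Y=x_2^{\lceil\sigma N_2/a\rceil},\qquad Z_0=1.
\]
The monomials $Z_i$, $\mu'_i$, $Y$, $X^q$ and $x_0^q$ all have degree $O(\Phi)$.

\emph{The new system.} With a new variable $g$, put
\[
v=\sum_{i=0}^hZ_i\,g^{h-i}Y^i,\qquad\widetilde C=S[x_0,g]/(gv-X),\qquad C=\widetilde C/(x_0-Yv).
\]
The elements $1,g,\dots,g^h$ form a basis of $\widetilde C$ over $S[x_0]$ and of $C$ over $S$. Let $G=g^q$, $U=Y^q$ and $V=v^q$. In $C$ we have
\begin{equation}\label{frob}
X^q=GV,\qquad x_0^q=UV,\qquad V=\sum_{i=0}^hZ_i^q\,G^{h-i}U^i.
\end{equation}
The last equality is the only place where the characteristic is used.

For each unknown $\xi$ of $\Theta$, introduce further unknowns $\eta_i,\eta_i'$ for $0\le i\le h$, and the equations
\begin{align}
x_0^{q(h+1)}\eta_i&=X^{q(h+1)}\eta'_i,\label{e1}\\
X^{q(h+1)}\xi&=\sum_{i=0}^hX^{q(h-i)}x_0^{qi}\,\eta_i.\label{e2}
\end{align}
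In the equations of $\Theta$, replace each term $\kappa\mu_i\xi$ by $\kappa\mu_i'\eta_i$, with the $\eta_i$ belonging to $\xi$. Regard all these as equations over $C$.

To obtain a system over $S[x_0]$, lift each equation to $\widetilde C$, add $x_0-Yv$ times a new unknown, and expand in the basis. The result has size $O(1)$ and degree $O(\Phi)$. As its first two unknowns we take the coefficients of $1$ in $\xi_1$ and $\xi_2$. Their values in $k[t]$ are the images of $\xi_1,\xi_2$ under the map $C\to k[t]$ that kills $g$ and all the $x_i$.

\emph{Condition} (a). A solution of $\Theta$ extends to a solution over $C$ by setting $\eta_i=Z_i^qG^{h+1}\xi$ and $\eta_i'=Z_i^qU^{h+1}\xi$. This is immediate from \eqref{frob}.

\emph{Condition} (b). Let $D=C/(x_3^{\sigma N_3},\dots,x_m^{\sigma N_m})$ and $I=(G,U)D$. Set $\nu=(h+1)^2+2h+2$. By \eqref{frob}, $I^\nu$ contains $x_0^{q\nu}$, $X^{q\nu}$ and $Y^{q\nu}$. These are powers of $x_0,x_1,x_2$ with exponents $O(a)$, $O(N_1)$, $O(N_2)$. So it suffices to consider solutions in $D/I^\nu$.

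The element $g$ is regular on $D$, because it divides $X$. Also $Y$ is regular on $D/gD=S/(X,x_3^{\sigma N_3},\dots,x_m^{\sigma N_m})$. Hence $G,U$ is a regular sequence, and $\operatorname{gr}_ID$ is the polynomial ring $(D/I)[G,U]$. The initial form of $V$ has degree $h$ and is monic in $G$, so it is a nonzerodivisor.

Cancelling $V^{h+1}$ in \eqref{e1} gives $U^{h+1}\eta_i\in(G^{h+1})+I^{\nu-h(h+1)}$. Since $U$ is a nonzerodivisor on $\operatorname{gr}_I(D/(G^{h+1}))=(D/I)[G,U]/(G^{h+1})$, there are $\gamma_i\in D$ with
\[
\eta_i\equiv\gamma_iG^{h+1}\pmod{I^{2h+2}}.
\]
Substituting in \eqref{e2}, we obtain
\[
V^hG^{h+1}\Big(V\xi-\sum_i\gamma_iG^{h-i}U^i\Big)\in I^{h(h+1)+2h+2}.
\]
The expression in parentheses therefore lies in $I^{h+1}$. Comparing coefficients in degree $h$ gives $\gamma_i\equiv Z_i^q\xi\pmod I$. Cancelling $G^{h+1}$ in the modified equations of $\Theta$ now shows that the $\xi$'s solve $\Theta$ modulo $I$.

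Finally, $g^{h+1}\in(X,Y)$ and $q\ge2(h+1)a$, so
\[
I\subset(X^a,Y^a)D\subset(x_1^{\sigma N_1},x_2^{\sigma N_2})D.
\]
Taking coefficients of $1$ in the $S$-basis of $C$, we get a solution of $\Theta$ modulo $(x_1^{\sigma N_1},\dots,x_m^{\sigma N_m})$. Hence $\bar\xi_2=t^H\bar\xi_1$.
\end{proof}

\begin{proposition}\label{tower}
For each $m\ge0$ there is an integer $\sigma$, depending only on $m$ and $p$, with the following property. Let $\Phi$ and $N_1\le\dots\le N_m$ be positive integers with $N_{j+1}\le\Phi N_1\cdots N_{j-1}$ for $1\le j<m$. Set $H=\Phi N_1\cdots N_{m-1}$, so that $H=\Phi$ if $m\le1$. Then some system of size at most $\sigma$ and degree at most $\sigma\Phi$ computes $t^H$ with precision $(\sigma N_1,\dots,\sigma N_m)$.
\end{proposition}

\begin{proof}
For $m\le1$, take $\xi_2=t^\Phi\xi_1$. For $m=2$, put $a=N_1$ and take the equation
\[
x_1^a\xi_1-x_2^a\xi_2=(x_1-t^\Phi x_2)\xi_3,
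\]
which underlies an example of Caviglia \cite{C}. It has a solution with $\xi_1=1$ and $\xi_2=t^{a\Phi}$. Substituting $x_1=t^\Phi x_2$ proves (b) with precision $(a+1,a+1)$. For $m\ge3$, apply the induction hypothesis to $\Phi N_1$ and $N_2,\dots,N_m$. Then use Lemma \ref{sim} with $a=N_1$.
\end{proof}

\begin{theorem}\label{sharp}
Fix $c\ge0$, $\delta\ge2$ and $p$. There are constants $C_0$ and $\gamma>0$ such that, for all integers $e,B\ge C_0$, the following exist: a Cohen--Macaulay standard graded algebra $R$ over an artinian local $k$-algebra, with $\dim R=c+\delta$, $\deg(R)=e$ and $\reg(R)=0$; and an ideal $I$ generated in degree $B$, with $\dim R/I=\delta$ and
\[
\reg(R/I)\ge\begin{cases}\gamma\,(eB^c)^{F_{\delta-1}}B^{F_{\delta-2}}&\text{if }c>0,\\ \gamma\,(eB)^{F_{\delta-1}}&\text{if }c=0.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $m=c+\delta-2$, and let $\sigma$ be as in Proposition \ref{tower}. Set $C_0=4\sigma^2$, $e_0=\lfloor e/C_0\rfloor$, $B_0=\lfloor B/C_0\rfloor$ and $\Phi=e_0B_0$. Take $N_1=\dots=N_c=B_0$ if $c>0$, and $N_1=\Phi$ if $c=0$. For $j\ge\max\{c,1\}$ put $N_{j+1}=\Phi N_1\cdots N_{j-1}$, so that $N_{j+2}=N_{j+1}N_j$. Proposition \ref{tower} gives a system that computes $t^H$, where
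\[
H=N_{m+1}=\begin{cases}(e_0B_0^c)^{F_{\delta-1}}B_0^{F_{\delta-2}}&\text{if }c>0,\\(e_0B_0)^{F_{\delta-1}}&\text{if }c=0.\end{cases}
\]
Its precision in $x_1,\dots,x_c$ is $\sigma B_0\le B$. It suffices to achieve $\reg(R/I)\ge H$.

Each monomial of the system is a product of $\sigma e_0$ monomials $\mu^{(i)}$ of degree at most $B_0$. Replace each term by a chain of new unknowns and equations $\zeta_i=\mu^{(i)}\zeta_{i-1}$. This preserves (a) and (b). The new system has degree at most $B$, and it has $w\le\sigma+\sigma^2e_0\le e-1$ equations.

Let $P=S[u]$. Homogenize every entry of the matrix of this system to degree $B$. Append the columns $x_i^B\mathbf e_j$ for $i\le c$ and $j\le w$, where the $\mathbf e_j$ are the standard basis vectors. We obtain a map $\Psi\colon P(-B)^N\to P^w$. Let $L$ be its cokernel.

The kernel of $\Psi$ is generated in degrees at most $\max\{B,\reg(L)+2\}$. After setting $u=1$, its generators give generators of the module of solutions modulo $(x_1^B,\dots,x_c^B)$. By (a), one of them has $\bar\xi_1\ne0$. By (b), it has $\bar\xi_2=t^H\bar\xi_1$, so its degree is at least $B+H$. Hence $\reg(L)\ge B+H-2\ge H$.

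It remains to turn $L$ into a cyclic module, which we do by the usual square-zero device (compare \cite{U}). Let
\[
A=k[\epsilon_1,\dots,\epsilon_{e-1}]/(\epsilon_1,\dots,\epsilon_{e-1})^2,\qquad R=A\otimes_kP,
\]
with the $\epsilon_i$ in degree $0$. Let $I$ be generated by $x_1^B,\dots,x_c^B$ and by the forms $\sum_i\Psi_{ij}\epsilon_i$, one for each column $j$. As a $P$-module,
\[
R/I\cong L\oplus\big(P/(x_1^B,\dots,x_c^B)\big)^{e-w}.
\]
So $\dim R/I=\delta$ and $\reg(R/I)\ge H$.
\end{proof}

Theorems \ref{main}, \ref{red} and \ref{sharp}, together with Example \ref{ribbon}, prove the theorem of the introduction.

\begin{remark}\label{last}
(i) For $c=0$, the $P$-module $L\oplus P$ has at most $e$ generators. So the exponent of $n$ in (i)$'$ is also optimal in positive characteristic.

(ii) If $c+\delta\le4$, Lemma \ref{sim} is not needed, and Theorem \ref{sharp} holds over every field. For larger $c+\delta$ our construction depends on \eqref{frob}, and we leave open whether the exponents can be lowered in characteristic zero. We also make no claim of optimality for the dependence on $\reg(R)$, or for the dependence on $n$ when $c>0$.
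\end{remark}

\begin{thebibliography}{HKS}
\bibitem[BS]{BS} D. Bayer, M. Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.
\bibitem[Br]{Br} M. Brodmann, \emph{Castelnuovo--Mumford regularity and degrees of generators of graded submodules}, Illinois J. Math. \textbf{47} (2003), 749--767.
\bibitem[BG]{BG} M. Brodmann, T. G\"otsch, \emph{Bounds for the Castelnuovo--Mumford regularity}, J. Commut. Algebra \textbf{1} (2009), 197--225.
\bibitem[C]{C} G. Caviglia, \emph{Koszul algebras, Castelnuovo--Mumford regularity, and generic initial ideals}, Ph.D. thesis, University of Kansas, 2004.
\bibitem[CDS]{CDS} G. Caviglia, A. De Stefani, \emph{Linearly presented modules and bounds on the Castelnuovo--Mumford regularity of ideals}, arXiv:2104.13129.
\bibitem[CS]{CS} G. Caviglia, E. Sbarra, \emph{Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compositio Math. \textbf{141} (2005), 1365--1373.
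\bibitem[CFN]{CFN} M. Chardin, A. L. Fall, U. Nagel, \emph{Bounds for the Castelnuovo--Mumford regularity of modules}, Math. Z. \textbf{258} (2008), 69--80. Numbering as in arXiv:math/0609018.
\bibitem[Ga]{Ga} A. Galligo, \emph{Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie analytique locale}, Ann. Inst. Fourier \textbf{29} (1979), 107--184.
\bibitem[Gi]{Gi} M. Giusti, \emph{Some effectivity problems in polynomial ideal theory}, EUROSAM 84, Lecture Notes in Comput. Sci. \textbf{174} (1984), 159--171.
\bibitem[Gre]{Gre} O. Greco, \emph{Green's hyperplane restriction theorem: an extension to modules}, arXiv:1403.4862.
\bibitem[Gr]{Gr} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389} (1989), 76--86.
\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.
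\bibitem[HKS]{HKS} J. Herzog, S. Kumashiro, D. I. Stamate, \emph{Graded Bourbaki ideals of graded modules}, Math. Z. \textbf{299} (2021), 1303--1330.
\bibitem[MM]{MM} E. Mayr, A. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.
\bibitem[U]{U} B. Ullery, \emph{Designer ideals with high Castelnuovo--Mumford regularity}, arXiv:1305.5966.
\end{thebibliography}

\end{document}
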